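\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DGA}{\mathbf{DGA}^1_{\K}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rHH}{\overline{\mathrm{HH}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Invariance of the Goresky-Hingston algebra]{A short proof of the invariance of the Goresky-Hingston algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rivera and Wang that the Goresky-Hingston algebra of a simply connected dg Frobenius algebra depends, up to isomorphism, only on the quasi-isomorphism type of the underlying dg algebra. Once its values are taken in the dual bimodule, the product no longer involves the pairing, and its invariance follows from a degree count. A change of pairing multiplies the product by a cap product operator, which we remove by taking a root. Singular Hochschild cohomology is not used, and there is no case distinction on the Euler characteristic.
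\end{abstract}

\maketitle

\section{Introduction}

\subsection{String topology and motivation}
Cutting loops at their self-intersections gives a coproduct on the homology of the free loop space of a closed oriented manifold, relative to the constant loops \cite{Sul, GoHi}. The dual product has an algebraic counterpart on the Hochschild chains of a dg Frobenius algebra \cite{Abb, RiWa}. Its formula contains the Casimir element of the pairing, which morphisms of algebras need not preserve. Invariance under quasi-isomorphisms is therefore not a matter of functoriality. Rivera and Wang \cite{RiWa} approach it by embedding the product in singular Hochschild cohomology. The purpose of this article is to prove it directly on ordinary Hochschild complexes.

\subsection{Main theorem}
Let $\K$ be a field of characteristic zero. We write $\DGA$ for the category of unital dg associative algebras $A$ with $A^{<0}=0$, $A^0=\K$ and $A^1=0$. If such an $A$ is a dg Frobenius algebra of degree $k$, its reduced Hochschild homology $\rHH_*(A,A)$ carries the Goresky-Hingston product $\star$ of degree $k-1$ (Definition \ref{def:GH}).

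\begin{theorem}[{\cite[Theorem 1.1]{RiWa}}]\label{main}
Let $A,B\in\DGA$ be dg Frobenius algebras of degree $k$. If $A$ and $B$ are connected by a zig-zag of quasi-isomorphisms of dg algebras, then
\[
(s^{1-k}\rHH_*(A,A),\star)\cong(s^{1-k}\rHH_*(B,B),\star)
\]
as graded algebras.
\end{theorem}

The intermediate dg algebras are arbitrary, and the zig-zag need not respect the pairings.

\subsection{Outline of the proof}
We replace the zig-zag by two surjections $A\leftarrow R\to B$ with $R$ finite-dimensional (Lemma \ref{lem:roof}). This gives two products $\star_A$ and $\star_B$ on $\rHH_*(R,R)$, which we compare in three steps.

\emph{Step 1:} If the Casimir element is replaced by the canonical element of $R\otimes R^\vee$, the formula for $\star$ defines an operation $\diamond$ with values in $\HH_*(R,R^\vee)$. An acyclic ideal contributes nothing to $\diamond$ (Proposition \ref{prop:inv}). Hence $x\star_Ay=U(x\star_By)$ for a linear automorphism $U$.

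\emph{Step 2:} The operator $U$ is a cap product. It can therefore be moved onto any factor of degree at least two in a product (Proposition \ref{prop:U}).

\emph{Step 3:} We write $U=cV^k$ with $c\in\K^\times$ and $V$ unipotent. The isomorphism is $x\mapsto c^{-1}V^{|x|-1}x$. The exponent vanishes in degree one, the only degree not covered by Step 2.

Besides elementary properties of Hochschild complexes, recalled below, the proof uses one outside result: the model structure on dg algebras, which serves to shorten the zig-zag.

\subsection{Application to string topology}
Poincar\'e duality models \cite{LaSt} of homotopy equivalent simply connected closed oriented manifolds are quasi-isomorphic. So, as observed in \cite[Corollary 1.2]{RiWa}, Theorem \ref{main} shows that the algebra which such a model defines on $s^{1-k}\ol{\mathrm H}^*(LM;\mathbb Q)$ is, up to isomorphism, a homotopy invariant of the $k$-manifold $M$.

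\subsection{Related results in the literature}
The argument of \cite{RiWa} is the only earlier one we know for general dg Frobenius algebras; see \cite{NRW} for a survey. It uses the singular Hochschild complex, a comparison of two cup products, an explicit homotopy retract onto the Tate-Hochschild complex, and a third complex built from the inverse dualizing bimodule. None of these appears here, and we take only definitions from \cite{RiWa}.

One point in that argument explains the care we take in degree one. When the Euler characteristic vanishes, singular Hochschild cohomology in degree $k$ is $\HH_1(A,A)\oplus\HH^k(A,A)$, and \cite[Theorem 5.4(2)]{RiWa} requires the comparison isomorphism to preserve the first summand. This is deduced there from the naturality of a long exact sequence. As far as we can see, naturality controls $\HH_1(A,A)\cong \mathrm H^2(A)$ only as a quotient. We neither use nor assert that statement, and we do not claim that our isomorphism agrees with theirs.

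The idea of defining the operation before a duality is chosen is not new. For smooth dg categories, the Koszul dual setting, it appears in work of Rivera, Takeda and Wang \cite{RTW} and of Naef and Safronov \cite{NaSa}. For manifolds, Naef and Willwacher \cite{NaWi} identify the algebraic product with the geometric one in the simply connected case, and \cite{NaSa} expresses the failure of homotopy invariance through the trace of Whitehead torsion. Step 1 can be read as an elementary analogue of the vanishing of that defect for simply connected spaces. The series used in Step 1 is the one from the perturbation lemma \cite{Gug}. The identities in Step 2 are instances of the compatibility between loop product and coproduct proposed by Sullivan \cite{Sul}; see also \cite{RTW}. We prove what we need of both.

\subsection{Conventions}
Differentials have degree $+1$, elements are homogeneous, and we use the Koszul sign rule. Our signs agree with those of \cite{RiWa}. Throughout, $R$ is a finite-dimensional object of $\DGA$, and bimodules are finite-dimensional dg bimodules. A \emph{bimodule map of degree $-k$} is a linear map $\sigma$ of that degree with $d\sigma=(-1)^k\sigma d$ and $\sigma(xmy)=(-1)^{k|x|}x\sigma(m)y$.

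\section{The Goresky-Hingston algebra of a dg Frobenius algebra}

This section contains definitions and standard facts.

\subsection{The dual bimodule and dg Frobenius algebras}
The linear dual $R^\vee$ is a bimodule, concentrated in degrees $\le0$, with
\[
(d\xi)(z)=-(-1)^{|\xi|}\xi(dz),\qquad(\xi x)(z)=\xi(xz),\qquad(x\xi)(z)=(-1)^{|x|(|\xi|+|z|)}\xi(zx).
\]
Let $(e_i)$ be a basis of $R$ with dual basis $(e_i^*)$. The element $\sum_ie_i\otimes e_i^*$ corresponds to $\id_R$, so it is a cocycle and is independent of the basis. Evaluating the second factor on an element of $R$ shows that
\begin{equation}\label{eq:can}
\sum_ixe_i\otimes e_i^*=\sum_ie_i\otimes e_i^*x,\qquad
\sum_ie_ix\otimes e_i^*=(-1)^{|x|}\sum_ie_i\otimes xe_i^*.
\end{equation}

\begin{definition}
A \emph{dg Frobenius algebra of degree $k>0$} is a non-negatively graded dg algebra $A$ with a graded symmetric pairing such that $\rho\colon A\to A^\vee$, $\rho(a)=\langle a,-\rangle$, is a bijective bimodule map of degree $-k$.
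\end{definition}

Such an algebra is finite-dimensional and vanishes above degree $k$. Its \emph{Casimir element} is $\sum_ie_i\otimes f_i$, where $(e_i)$ is a basis of $A$ and $\rho(f_i)=(-1)^{k|e_i|}e_i^*$. By \eqref{eq:can},
\begin{equation}\label{eq:cas}
\sum_ie_i\otimes f_ix=(-1)^{k|x|}\sum_ixe_i\otimes f_i.
\end{equation}

\subsection{Hochschild chains and cochains}
For $x\in R$, the \emph{letter} $\ol x$ is the class of $x$ in $s(R/\K)\cong sR^{>0}$. It has degree $|x|-1$, so nonzero letters have positive degree. The bar construction $\W(R)$ is the tensor coalgebra on this space. It is spanned by \emph{words} $\ol{x_1}\cdots\ol{x_p}$ with $p\ge0$ and $x_j\in R^{>0}$, and its differential is
\[
d(\ol{x_1}\cdots\ol{x_p})=-\sum_{j=1}^p(-1)^{\epsilon_{j-1}}\ol{x_1}\cdots\ol{dx_j}\cdots\ol{x_p}
+\sum_{j=1}^{p-1}(-1)^{\epsilon_j}\ol{x_1}\cdots\ol{x_jx_{j+1}}\cdots\ol{x_p},
\]
where $\epsilon_j=|\ol{x_1}\cdots\ol{x_j}|$.

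The \emph{Hochschild chain complex} of a bimodule $M$ is $C_*(R,M)=\W(R)\otimes M$. We call $m$ the \emph{coefficient} of $w\otimes m$. The differential is $\partial=\partial_0+\partial'+\partial''$, where $\partial_0$ is the tensor product differential and the other two terms absorb an outer letter into the coefficient:
\[
\partial'(w\,\ol x\otimes m)=-(-1)^{|w|}w\otimes xm,\qquad
\partial''(\ol x\,w\otimes m)=(-1)^{|x|(|w|+|m|)}w\otimes mx.
\]
The formula for the sum $\partial$ remains valid for a word containing $\ol1=0$, because the two terms in which this $1$ is multiplied with a neighbour cancel. We write $\HH_n(R,M)$ for the homology in total degree $n$. A bimodule map $\sigma$ of degree $-k$ acts by $\sigma_*(w\otimes m)=(-1)^{k|w|}w\otimes\sigma(m)$.

The \emph{Hochschild cochain complex} is $C^*(R,M)=\Hom(\W(R),M)$, graded by total degree, with
\[
\delta u=d\circ u-(-1)^{|u|}u\circ d-\tau*u+(-1)^{|u|}u*\tau.
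\]
Here $*$ is convolution, and $\tau\colon\W(R)\to R$ sends $\ol x$ to $x\in R^{>0}$ and kills words of other lengths.

Quasi-isomorphisms of algebras and of bimodules induce quasi-isomorphisms on both complexes. Indeed, the filtration by word length is finite in each degree, and the K\"unneth formula applies to its quotients.

\subsection{The Goresky-Hingston product}
The complex $C_*(R,R)$ is non-negatively graded and equals $\K$ in degree zero. Its part of positive degree is the \emph{reduced} complex, with homology $\rHH_*(R,R)$. Since $R^1=0$,
\begin{equation}\label{eq:one}
\text{every element of degree one in $C_*(R,R)$ has the form $\ol x\otimes1$ with $x\in R^2$.}
\end{equation}

\begin{definition}\label{def:GH}
Let $A\in\DGA$ be a dg Frobenius algebra of degree $k$. For chains $\alpha=v\otimes a$ and $\beta=w\otimes b$ in $C_*(A,A)$, set
\[
\alpha\star\beta=\sum_i(-1)^{\eta_i}\,w\,\ol{be_i}\,v\otimes af_i,\qquad
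\eta_i=|\alpha||f_i|+|b|+(|\alpha|+k-1)(|\beta|+k-1).
\]
The \emph{Goresky-Hingston algebra} is $s^{1-k}\rHH_*(A,A)$ with the induced product.
\end{definition}

That $\star$ descends to $\rHH_*(A,A)$ follows from \eqref{eq:star} and Lemma \ref{lem:leibniz} below. We always use unshifted degrees, so that $|\alpha\star\beta|=|\alpha|+|\beta|+k-1$.

\section{An operation with values in the dual bimodule}

In this section we remove the pairing from the formula for $\star$ and show that the resulting operation is invariant.

\subsection{Definition and Leibniz rule}

\begin{definition}
For $\alpha=v\otimes a$ and $\beta=w\otimes b$ in $C_*(R,R)$, set
\[
\alpha\diamond\beta=\sum_i(-1)^{\kappa_i}\,w\,\ol{be_i}\,v\otimes ae_i^*\ \in C_*(R,R^\vee),\qquad\kappa_i=|w|+|\alpha||e_i|.
\]
We call $\ol{be_i}$ the \emph{middle letter}.
\end{definition}

For a dg Frobenius algebra, applying $\rho_*$ to $\alpha\star\beta$ replaces $af_i$ by $ae_i^*$ and adds $k(|\alpha|+|\beta|-1)$ to $\eta_i$. Therefore
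\begin{equation}\label{eq:star}
\rho_*(\alpha\star\beta)=-(-1)^{|\alpha|(|\beta|+k+1)}\,\alpha\diamond\beta.
\end{equation}

\begin{lemma}\label{lem:leibniz}
If $|\alpha|,|\beta|>0$, then $\partial(\alpha\diamond\beta)=-\alpha\diamond\partial\beta-(-1)^{|\beta|}\partial\alpha\diamond\beta$. Hence $\diamond$ induces a map $\rHH_*(R,R)^{\otimes2}\to\HH_*(R,R^\vee)$.
\end{lemma}

\begin{proof}
The terms of $\partial(\alpha\diamond\beta)$ in which $d$ is applied to $w$, $b$, $v$ or $a$ add up to $-\alpha\diamond\partial_0\beta-(-1)^{|\beta|}\partial_0\alpha\diamond\beta$. Those containing $de_i$ or $de_i^*$ cancel, since $\sum_ie_i\otimes e_i^*$ is a cocycle. If $v$ and $w$ are nonempty, four terms remain:
\begin{align*}
w=w'\ol x:&\quad\sum_i(-1)^{\kappa_i+|w|}\,w'\,\ol{xbe_i}\,v\otimes ae_i^*=-\alpha\diamond\partial'\beta,\\
w=\ol xw':&\quad\sum_i(-1)^{\kappa_i+|x|(|w'|+|b|+|\alpha|-1)}\,w'\,\ol{be_i}\,v\otimes ae_i^*x=-\alpha\diamond\partial''\beta,\\
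v=v'\ol x:&\quad\sum_i(-1)^{\kappa_i+|\beta|+|e_i|+|v'|}\,w\,\ol{be_i}\,v'\otimes xae_i^*=-(-1)^{|\beta|}\partial'\alpha\diamond\beta,\\
v=\ol xv':&\quad\sum_i(-1)^{\kappa_i+|\beta|+|e_i|-1}\,w\,\ol{be_ix}\,v'\otimes ae_i^*=-(-1)^{|\beta|}\partial''\alpha\diamond\beta.
\end{align*}
The first and third equalities hold by definition, and the other two by \eqref{eq:can}.

If $w$ is empty, then $\partial'\beta=\partial''\beta=0$, and the first two terms are replaced by one with coefficients $ae_i^*be_i$, of degree $|a|+|\beta|>0$. If $v$ is empty, then $\partial'\alpha=\partial''\alpha=0$, and the last two terms are replaced by one with coefficients $be_iae_i^*$, of degree $|b|+|\alpha|>0$. These coefficients vanish because $R^\vee$ is zero in positive degrees.
\end{proof}

\subsection{Invariance under surjective quasi-isomorphisms}
Let $\varphi\colon R\to A$ be a surjective quasi-isomorphism in $\DGA$, with kernel $I$. We regard $A^\vee$ as the sub-bimodule of $R^\vee$ of functionals vanishing on $I$. The quasi-isomorphisms
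\[
C_*(A,A^\vee)\xleftarrow{\ \varphi_*\ }C_*(R,A^\vee)\hookrightarrow C_*(R,R^\vee)
\]
define an isomorphism $\Phi\colon\HH_*(A,A^\vee)\to\HH_*(R,R^\vee)$.

\begin{proposition}\label{prop:inv}
For all $x,y\in\rHH_*(R,R)$ we have $\Phi(\varphi_*x\diamond\varphi_*y)=x\diamond y$.
\end{proposition}

\begin{proof}
Since $I$ is acyclic, we can write $R=P\oplus S\oplus dS$, where $P$ is a subcomplex, $I=S\oplus dS$, and $d\colon S\to dS$ is bijective. Take $(e_i)$ to be a union of bases of the three summands. Dually, $R^\vee=A^\vee\oplus S^\vee\oplus(dS)^\vee$. Let $\pi$ be the projection onto $A^\vee$. Let $h$ be the inverse of $d\colon(dS)^\vee\to S^\vee$ on $S^\vee$, and zero on the other two summands. Then $dh+hd=\id-\pi$ and $h^2=h\pi=\pi h=0$. Moreover,
\begin{equation}\label{eq:key}
h(e_i^*)=0\ \text{ if }e_i\in dS,\qquad\qquad(h\xi)(e_i)=0\ \text{ for all }\xi\in R^\vee\text{ if }e_i\in S.
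\end{equation}

Let $\pi$ and $h$ act on $C_*(R,R^\vee)$ as $\id\otimes\pi$ and $\id\otimes h$, and put $\partial_1=\partial'+\partial''$. The chain map
\[
Q=\id-\partial h-h\partial=\pi-\partial_1h-h\partial_1
\]
is the identity on the subcomplex $C_*(R,A^\vee)$, and modulo this subcomplex it shortens words. So if $z$ is a cycle and $N$ is large, $Q^Nz$ is a cycle of $C_*(R,A^\vee)$ homologous to $z$. From $\pi Q=\pi-\pi\partial_1h$ and $hQ=-h\partial_1h$ we get $\pi Q^N=\sum_{n\le N}\pi(-\partial_1h)^n$ by induction. Thus this cycle is $\Pi z$, where
\[
\Pi=\sum_{n\ge0}\pi(-\partial_1h)^n.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:strict}
\varphi_*\Pi(\alpha\diamond\beta)=\varphi_*\alpha\diamond\varphi_*\beta
\end{equation}
for all chains $\alpha=v\otimes a$ and $\beta=w\otimes b$ of positive degree.

The summands of $\alpha\diamond\beta$ with $e_i\in P$ lie in $C_*(R,A^\vee)$, so $\Pi$ fixes them. The corresponding $\varphi(e_i)$ form a basis of $A$ with dual basis $e_i^*$. Hence these summands contribute exactly the right side of \eqref{eq:strict}.

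Now let $e_i\in I$, and expand $\Pi(w\,\ol{be_i}\,v\otimes ae_i^*)$. Each factor $\partial_1h$ absorbs the first or the last letter into the coefficient. As $\partial_1h$ has degree zero, it raises the degree of the coefficient by the degree of that letter. Terms in which the middle letter survives are killed by $\varphi_*$, because $be_i\in I$.

Consider a term in which the middle letter is absorbed by $\partial'$. All of $v$ was absorbed before it, so the final coefficient has degree
\[
|ae_i^*|+|v|+|\ol{be_i}|+|w'|=(|\alpha|-1)+|b|+|w'|,
\]
where $w'$ consists of the absorbed letters of $w$. Since $R^\vee$ is zero in positive degrees, the term vanishes unless $|\alpha|=1$, $b$ is a scalar and $w'$ is empty. In that case $\alpha=\ol x\otimes1$ with $x\in R^2$ by \eqref{eq:one}, and the coefficient is a multiple of $\pi(\zeta)$, where
\[
\zeta=e_i\cdot h\big(x\cdot h(e_i^*)\big).
\]
The functional $\zeta$ has degree zero, so it is determined by $\zeta(1)=\pm h\big(x\cdot h(e_i^*)\big)(e_i)$. This is zero by \eqref{eq:key}.

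Finally, suppose that the middle letter is absorbed by $\partial''$, and so after all of $w$. The final coefficient has degree $(|\beta|-1)+|a|+|v'|$, where $v'$ consists of the absorbed letters of $v$. The term vanishes unless $\beta=\ol x\otimes1$, $a$ is a scalar and $v'$ is empty. Then $\zeta$ is replaced by $h\big(h(e_i^*)\cdot x\big)\cdot e_i$, which is again zero by \eqref{eq:key}.
\end{proof}

Suppose in addition that $A$ is a dg Frobenius algebra of degree $k$. Let $\star_A$ be the product on $\rHH_*(R,R)$ which corresponds to $\star$ under $\varphi_*$. Let $\sigma_A$ be the composite
\[
R\xrightarrow{\ \varphi\ }A\xrightarrow{\ \rho\ }A^\vee\subset R^\vee.
\]
It is a bimodule map of degree $-k$, and on Hochschild homology it induces the isomorphism $\sigma_{A*}=\Phi\rho_*\varphi_*$. Proposition \ref{prop:inv} and \eqref{eq:star} give the following formula, whose right side depends only on $R$ and $k$.

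\begin{corollary}\label{cor:inv}
For all $x,y\in\rHH_*(R,R)$ we have $\sigma_{A*}(x\star_Ay)=-(-1)^{|x|(|y|+k+1)}\,x\diamond y$.
\end{corollary}

\section{Cap products and the change of pairing}

We keep the dg Frobenius algebra $A$ and the map $\varphi\colon R\to A$, and we compare $\sigma_A$ with other bimodule maps $R\to R^\vee$.

\subsection{Left and right cap products}
A cochain $u\in C^*(R,M)$ defines the two classical cap products $\ell_u,r_u\colon C_*(R,R)\to C_*(R,M)$:
\begin{align*}
\ell_u(w\otimes a)&=\sum_{w=w'w''}(-1)^{|u||w'|}\,w'\otimes u(w'')a,\\
r_u(w\otimes a)&=\sum_{w=w'w''}(-1)^{(|u|+|w'|)(|w''|+|a|)}\,w''\otimes a\,u(w').
\end{align*}
They satisfy $[\partial,\ell_u]=\ell_{\delta u}$ and $[\partial,r_u]=r_{\delta u}$. To see this, note that $\partial=\partial_0-\ell_\tau+r_\tau$, and that $\ell$ and $r$ are commuting left and right actions for convolution, compatible with $\partial_0$. So a cocycle $u$ induces two maps on homology, which depend only on its class.

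\begin{lemma}\label{lem:cap}
Let $u\in C^*(A,A)$ have total degree zero and let $\alpha,\beta\in C_*(A,A)$. Then
\[
\ell_u(\alpha\star\beta)=\ell_u(\alpha)\star\beta\ \text{ if }|\alpha|\ge2,\qquad
r_u(\alpha\star\beta)=\alpha\star r_u(\beta)\ \text{ if }|\beta|\ge2.
\]
\end{lemma}

\begin{proof}
Write $\alpha=v\otimes a$ and $\beta=w\otimes b$. The terms of $\ell_u(\alpha\star\beta)$ in which $u$ is applied to a final segment of $v$ add up to $\ell_u(\alpha)\star\beta$. In the other terms $u$ is applied to a word containing $\ol{be_i}\,v$. Their coefficients have degree at least $|\alpha|+k-1>k$, so they vanish.

In the same way, the only terms of $r_u(\alpha\star\beta)$ that survive are those in which $u$ is applied to an initial segment $w'$ of $w=w'w''$. Put $x=u(w')$, so that $|x|=|w'|$. By \eqref{eq:cas}, the corresponding term is
\[
\sum_i(-1)^{\eta_i+|x|(|w''|+|b|+|\alpha|+k-1)}\,w''\,\ol{be_i}\,v\otimes af_ix
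=(-1)^{|x|(|w''|+|b|)}\,\alpha\star(w''\otimes bx).
\]
These terms add up to $\alpha\star r_u(\beta)$.
\end{proof}

\subsection{The comparison operator}

\begin{proposition}\label{prop:U}
Let $\sigma\colon R\to R^\vee$ be a bimodule map of degree $-k$, and let $U=\sigma_{A*}^{-1}\sigma_*$, a degree zero operator on $\HH_*(R,R)$.
\begin{enumerate}
\item There is a scalar $c\in\K$ such that $U-c$ is locally nilpotent.
\item For $x,y\in\rHH_*(R,R)$ we have $U(x\star_Ay)=Ux\star_Ay$ if $|x|\ge2$, and $U(x\star_Ay)=x\star_AUy$ if $|y|\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in C^{-k}(R,R^\vee)$ send the empty word to $\sigma(1)$ and all longer words to zero. Since $\sigma$ is a bimodule map, $t$ is a cocycle and $\ell_t=r_t=\sigma_*$. The map
\[
C^*(A,A)\to C^{*-k}(R,R^\vee),\qquad u\mapsto\widetilde u=\rho\circ u\circ\W(\varphi),
\]
is a quasi-isomorphism. So there is a cocycle $u$ of total degree zero with $\widetilde u$ cohomologous to $t$. The map $\ell_{\widetilde u}$ takes values in $C_*(R,A^\vee)$, and $\varphi_*\ell_{\widetilde u}=\rho_*\ell_u\varphi_*$. On homology we obtain
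\[
\sigma_*=\ell_t=\ell_{\widetilde u}=\Phi\rho_*\ell_u\varphi_*=\sigma_{A*}\,\varphi_*^{-1}\ell_u\varphi_*.
\]
The same holds with $r$ in place of $\ell$. Thus, under $\varphi_*$, the operator $U$ is induced both by $\ell_u$ and by $r_u$, and (2) follows from Lemma \ref{lem:cap}. For (1), let $c\in A^0=\K$ be the value of $u$ on the empty word. Then $\ell_u-c$ shortens words, so it is locally nilpotent.
\end{proof}

\section{Proof of the main theorem}

\subsection{A finite-dimensional common model}
The following reduction is a standard use of free models (cf.\ \cite{HaLe}).

\begin{lemma}\label{lem:roof}
For $A$ and $B$ as in Theorem \ref{main}, there are surjective quasi-isomorphisms $A\leftarrow R\to B$ with $R\in\DGA$ finite-dimensional.
\end{lemma}

\begin{proof}
Start from $\K\to A$. For $n=2,3,\dots$, adjoin finitely many free generators of degree $n$, so as to make the map to $A$ bijective on $\mathrm H^n$ and to kill its kernel on $\mathrm H^{n+1}$. This creates no elements of degree $n+1$, as there are none of degree one. The result is a quasi-isomorphism $T\to A$ in $\DGA$, with $T$ finite-dimensional in each degree.

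By \cite[Theorem 4.1.1]{Hin}, dg algebras over $\K$ form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. Every object is fibrant, and $T$ is cofibrant by construction. So the isomorphism $T\to A\cong B$ of the homotopy category is represented by a quasi-isomorphism $T\to B$. (If the zig-zag is allowed to be non-unital, apply this to the non-unital algebra $T^{>0}$ and then adjoin the unit.)

For each element of a basis of $A^{>0}\oplus B^{>0}$, adjoin to $T$ a pair of free generators $z,dz$, and map $z$ to the two components of that element. This does not change the cohomology of $T$, and it makes both maps surjective. Finally, let $K$ be a complement to the cocycles in $T^{k+1}$. Then $J=K\oplus T^{>k+1}$ is a dg ideal which maps to zero in $A$ and $B$. It is acyclic because $\mathrm H^{>k}(T)=0$. Take $R=T/J$.
\end{proof}

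\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $R$ as in Lemma \ref{lem:roof}. We must find a degree-preserving automorphism of $\rHH_*(R,R)$ which carries $\star_B$ to $\star_A$. Let $U=\sigma_{A*}^{-1}\sigma_{B*}$. Corollary \ref{cor:inv}, applied to $A$ and to $B$, gives
\begin{equation}\label{eq:twist}
x\star_Ay=U(x\star_By).
\end{equation}
Let $c$ be the scalar of Proposition \ref{prop:U}(1). It is nonzero, because $U$ is invertible and $\HH_*(R,R)\ne0$. Since $\K$ has characteristic zero, the locally finite series
\[
V=\sum_{n\ge0}\binom{1/k}{n}(c^{-1}U-\id)^n
\]
defines a degree-preserving automorphism with $U=cV^k$. On any given element, each power of $V$ is computed by any sufficiently long truncation of its series, which is a polynomial in $U$. So the powers of $V$ inherit the identities of Proposition \ref{prop:U}(2). It follows that
\[
(V^{|x|-1}x)\star_Ay=V^{|x|-1}(x\star_Ay),\qquad x\star_A(V^{|y|-1}y)=V^{|y|-1}(x\star_Ay)
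\]
for \emph{all} $x,y\in\rHH_*(R,R)$, since for a factor of degree one the exponent is zero.

Define the automorphism $\psi$ of $\rHH_*(R,R)$ by $\psi(x)=c^{-1}V^{|x|-1}x$. Using \eqref{eq:twist} and $|x\star_By|=|x|+|y|+k-1$, we conclude that
\[
\psi(x)\star_A\psi(y)=c^{-2}V^{|x|+|y|-2}(x\star_Ay)=c^{-1}V^{|x|+|y|+k-2}(x\star_By)=\psi(x\star_By).\qedhere
\]
\end{proof}

\end{document}
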